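\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{esint}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R{\mathbb{R}}
\newcommand\Sym{\mathbb{S}}
\newcommand\calD{\mathcal{D}}
\newcommand\calP{\mathcal{P}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Id{\operatorname{Id}}
\newcommand\supp{\operatorname{supp}}
\newcommand\eps{\varepsilon}
\newcommand\sdqc{symmetric $\mathrm{div}$-quasiconvex}

\begin{document}

\title[Local convexity and pressure-dependent static problems]
{Local convexity and the relaxation of pressure-dependent static problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bounds for non-convex problems on equilibrated stress fields are usually obtained by translation, that is, from convex functions of the stress and of Tartar's quadratic form. We show that convexity can be replaced by a local condition. Write the form as $\delta=p^2-r^2$, with $p$ the pressure and $r$ a multiple of the Mises stress. In every dimension, $F(\sigma,\delta(\sigma))$ is symmetric div-quasiconvex if $F$ is nonincreasing in $\delta$ and convex on the segments contained in the non-convex set $\{\delta\le p^2\}$. In the plane the monotonicity is not needed. There, we deduce that laminates give the exact relaxation of a class of isotropic energies which includes all those confined to a yield surface of hyperbolic type, convex or not, and we determine all pressure distributions that the corresponding elastic domain can sustain. In every dimension we obtain the best constants for the integrability of the pressure in von Mises and Drucker--Prager materials.
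\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The static theory of ideal plasticity deals with symmetric stress fields $\sigma$ which obey $\operatorname{div}\sigma=0$ and take values in an elastic domain $K$. If $K$ or the complementary energy is not convex, optimizing sequences may oscillate, and the effective behavior is governed by symmetric div-quasiconvexity. This theory was set up by Conti, M\"uller and Ortiz \cite{CMO}, within the framework of Fonseca and M\"uller \cite{FM} and motivated by the non-convex yield surface of silica glass \cite{SHCO}. For three-dimensional domains described by the pressure and the Mises stress they computed the hull, under a connectedness assumption, by matching laminates with translates of a quadratic form due to Tartar \cite{Tartar}.

A hull records which mean stresses can be reached. It does not say which mixtures of stresses can occur, for instance how large a fraction of the body can be under high pressure. Therefore it does not determine the relaxation of an energy. For that one needs the Young measures of equilibrated fields or, dually, a sufficiently large supply of \sdqc\ functions.

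The classical supply comes from translation. Let
\begin{equation}\label{eqinv}
 p(\sigma):=\frac1n\Tr\sigma,\qquad
 r(\sigma):=\sqrt{\frac{n-1}{n}}\,|\sigma-p(\sigma)\Id|,\qquad
 \delta:=p^2-r^2 .
\end{equation}
Then $-n\delta$ is Tartar's form. For $n=3$ one has $r=2q/\sqrt3$, with $q$ the Mises stress of \cite{CMO}, and for $n=2$ one has $\delta=\det$. If $F$ is convex, and nonincreasing in its last argument, then $F(\sigma,\delta(\sigma))$ is \sdqc. Beyond this, the available examples are particular functions or families. On cones of matrices there are the inequalities of Serre \cite{Serre} and of Guerra, Rai\c{t}\u{a} and Schrecker \cite{GRS}. In the plane, where stresses are rotated Hessians, there are the truncated determinants of \v Sver\'ak \cite{Sverak}; see also \cite{FZ}. Guerra \cite{Guerra} recently added the Burkholder function and Sz\'ekelyhidi's separating functions, and a proof of the related Iwaniec conjecture has since been announced \cite{Iwaniec}. Whether laminates always suffice is a form of Morrey's problem. For Hessians the answer is negative in three dimensions \cite{ABGP}. In the plane it is, to our knowledge, open even for isotropic energies.

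Our main result is that translation can be localized. The graph of $\delta$ lies in
\[
 \calD:=\{(\xi,d): d\le p(\xi)^2\},
\]
which is the complement of a convex parabolic cylinder. We prove that it is enough for $F$ to be convex on the segments contained in $\calD$. For smooth $F$ this is the pointwise condition $D^2F\ge0$ on $\calD$, which does not imply that $F$ has a convex extension. In the plane the criterion contains the truncated determinants and the Burkholder function as examples, and it is sharp enough to solve relaxation problems.

The proof draws on several known ideas. We modify a field by solving an obstacle problem, which acts as a Calder\'on--Zygmund decomposition without loss in the constants. This operation is partial balayage \cite{GS}, and we claim no priority for its use in this role. Comparison with the solution of an auxiliary elliptic problem was used to prove quasiconvexity in \cite{FZ}. The test functions of Section \ref{secY} are modelled on the function of Burkholder and \v Sver\'ak studied in \cite{Guerra}. The link between locally convex functions and martingales in a non-convex domain is familiar from the Bellman function theory of BMO \cite{SV,SZ}. The new steps are an induction which treats any number of high and low pressure levels at once, and a duality argument which leads from there to all locally convex functions.

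Section \ref{seccrit} contains the criterion, Theorem \ref{theomain}. In Section \ref{secplane} we specialize to the plane. Theorem \ref{theorelax} shows that laminates give the relaxation of every isotropic energy which is convex along nested Mohr circles. Theorem \ref{theoyield} shows that on a yield surface $r=\kappa(p)$ with $|\kappa'|\le1$ no microstructure can be distinguished from a laminate by isotropic quantities. In Section \ref{secpressure} we characterize the pressure distributions in the domain $r\le\kappa(p)$ explicitly (Theorem \ref{theopressure}) and derive sharp bounds in all dimensions. Two questions remain open. We do not settle Morrey's problem for all isotropic energies in the plane. For $n\ge3$, we prove only the necessity of the condition in Theorem \ref{theopressure}.

\section{A local criterion for symmetric div-quasiconvexity}\label{seccrit}

\subsection{General setting and main result}

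Let $n\ge2$, $\Sym:=\R^{n\times n}_{\mathrm{sym}}$ and $T:=(0,1)^n$. By a \emph{field} we mean a $T$-periodic $\sigma\in L^2_{\mathrm{loc}}(\R^n;\Sym)$ with $\operatorname{div}\sigma=0$ in distributions, and $\bar\sigma$ denotes its mean. For a locally bounded Borel function $f:\Sym\to\R$ we set
\[
 Qf(\xi):=\inf\Bigl\{\int_T f(\sigma)\,dx:\ \sigma \text{ a smooth field},\ \bar\sigma=\xi\Bigr\}.
\]
The function $f$ is \emph{\sdqc} if $Qf=f$. It is \emph{$\Lambda$-convex} if it is convex in the direction of every singular matrix. Real-valued $\Lambda$-convex functions are continuous. We use three known facts.
\begin{itemize}
\item Every \sdqc\ function is $\Lambda$-convex \cite[Lemma 2.4]{CMO}.
\item If $f$ is continuous and $Qf>-\infty$, then $Qf$ is \sdqc\ \cite[Prop.~3.4]{FM}.
\item The function $-\delta$ is \sdqc, and for $n=2$ so is $\delta$; see \cite{Tartar} and \cite[Lemma 2.7 and proof of Lemma 2.8]{CMO}.
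\end{itemize}

\begin{definition}
A compactly supported probability measure $\nu$ on $\Sym$, with barycenter $\bar\nu$, is a \emph{stress measure} if $f(\bar\nu)\le\int f\,d\nu$ for all \sdqc\ $f$. It is a \emph{laminate} if this holds for all $\Lambda$-convex $f$.
\end{definition}

Laminates and distributions of smooth fields are stress measures, and so are the homogeneous Young measures of uniformly bounded divergence-free sequences \cite[Lemma 2.5]{CMO}. Conversely, every stress measure is generated by a divergence-free sequence \cite[Th.~4.1]{FM}. For every stress measure
\begin{equation}\label{eqtartar}
 \int\delta\,d\nu\le\delta(\bar\nu),\qquad\text{with equality if } n=2 .
\end{equation}

To $z=(\xi,d)\in\Sym\times\R$ we associate the polynomial
\[
 P_z(s):=s^2-2p(\xi)s+d .
\]
It depends affinely on $z$, and it has real roots $\lambda_-(z)\le\lambda_+(z)$ exactly when $z\in\calD$. Thus $\calD$ is the union of the half-spaces
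\[
 H_s:=\{z: P_z(s)\le0\},\qquad s\in\R .
\]
For $z=(\sigma,\delta(\sigma))$ we write $P_\sigma$ and $\lambda_\pm(\sigma)$, so that
\[
 P_\sigma(s)=(s-p)^2-r^2,\qquad \lambda_\pm=p\pm r .
\]
We call a function \emph{locally convex} if it is convex on each segment contained in its domain.

\begin{theorem}\label{theomain}
Let $F:\calD\to\R$ be continuous and locally convex. Then every stress measure $\nu$ obeys
\begin{equation}\label{eqmain}
 F\Bigl(\bar\nu,\int\delta\,d\nu\Bigr)\le\int F(\sigma,\delta(\sigma))\,d\nu(\sigma).
\end{equation}
In particular, $\sigma\mapsto F(\sigma,\delta(\sigma))$ is \sdqc\ if $n=2$, or if $F$ is nonincreasing in its last argument.
\end{theorem}
\begin{proof}
Inequality \eqref{eqmain} follows from Lemma \ref{lemmamerge} below, with $C=\Sym\times\R$, by letting $\eta\to0$. For the last assertion we apply \eqref{eqmain} and \eqref{eqtartar} to the distribution of a smooth field.
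\end{proof}

\begin{remark}\label{remFs}
For $s\in\R$, let $F_s(z):=-P_z(s)$ if $\lambda_+(z)\ge s$, and $F_s(z):=0$ otherwise. This function is affine on $\{\lambda_+\ge s\}$ and equals $\max\{0,-P_z(s)\}$ on $\{\lambda_-\le s\}$. A segment in $\calD$ which has an interior point with $\lambda_-=\lambda_+=s$ lies in $\{P_z(s)=0\}$. Hence $F_s$ is locally convex. It is also continuous and nonincreasing in $d$. For $n=2$ it gives one of the functions of \cite{Sverak}, up to a null Lagrangian.
\end{remark}

\subsection{Removal of high pressures}

\begin{lemma}\label{lemmabal}
Let $\sigma$ be a field and $b>p(\bar\sigma)$. Then there is a field $\tilde\sigma$ with the same mean such that
\begin{enumerate}
\item[(i)] $p(\tilde\sigma)\le b$ almost everywhere;
\item[(ii)] $\tilde\sigma=\sigma$ almost everywhere on $\{p(\tilde\sigma)<b\}$;
\item[(iii)] $\int_T\delta(\tilde\sigma)\,dx=\int_T\delta(\sigma)\,dx$.
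\end{enumerate}
\end{lemma}
\begin{proof}
Let $h:=p(\sigma)-b$. Since $\int_T h\,dx<0$, the functional $\int_T(\frac12|Dv|^2-hv)\,dx$ is coercive on the cone of nonnegative periodic $W^{1,2}$ functions. Let $v$ be a minimizer. The Lewy--Stampacchia inequality for the obstacle problem (see \cite[Ch.~5]{Rodrigues}) gives $\min\{h,0\}\le\Delta v+h\le0$. Hence $v\in W^{2,2}$, and $v(\Delta v+h)=0$ almost everywhere. We set
\[
 \tau:=\frac n{n-1}\,(\Delta v\Id-D^2v),\qquad \tilde\sigma:=\sigma+\tau .
\]
Then $\tau$ is a field of mean zero and $p(\tilde\sigma)-b=\Delta v+h$, which proves (i). On $\{p(\tilde\sigma)<b\}$ we have $v=0$, and $D^2v$ vanishes almost everywhere on $\{v=0\}$. This proves (ii). From $n\delta(\xi)=(\Tr\xi)^2-(n-1)|\xi|^2$ one computes
\[
 \delta(\sigma+\tau)=\delta(\sigma)+(2\sigma+\tau)\cdot D^2v .
\]
The last term has integral zero, because $2\sigma+\tau$ is divergence-free.
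\end{proof}

\subsection{A two-sided family of test functions}\label{secY}

Fix $\alpha\in\R$. Let $\rho_+$ and $\rho_-$ be nonnegative measures with finite support in $(\alpha,\infty)$ and $(-\infty,\alpha)$, respectively, and denote their masses by $|\rho_\pm|$. We define
\begin{align*}
 G_+(\sigma)&:=-\int_{\{s\le\lambda_+(\sigma)\}}P_\sigma(s)\,d\rho_+(s),\\
 G_-(\sigma)&:=-\int_{\{s\ge\lambda_-(\sigma)\}}P_\sigma(s)\,d\rho_-(s),
\end{align*}
and
\begin{equation}\label{eqY}
 Y:=\begin{cases}
 G_+&\text{if }\lambda_->\alpha,\\
 \max\{G_+,G_-\}&\text{if }\lambda_-\le\alpha\le\lambda_+,\\
 G_-&\text{if }\lambda_+<\alpha .
 \end{cases}
\end{equation}
On $\{\lambda_-=\alpha\}$ we have $G_-=0\le G_+$, and the reverse holds on $\{\lambda_+=\alpha\}$. Therefore $Y$ is continuous. It has at most quadratic growth.

\begin{lemma}\label{lemmaY}
If $\sigma$ is a field with $p(\bar\sigma)=\alpha$, then $\int_T Y(\sigma)\,dx\ge0$. If $\nu$ is a stress measure with $p(\bar\nu)=\alpha$, then $\int Y\,d\nu\ge0$.
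\end{lemma}
\begin{proof}
We prove the first assertion by induction on the total number of atoms of $\rho_+$ and $\rho_-$. If there are none, then $Y=0$. Otherwise, after possibly reflecting $\sigma$, $\alpha$ and the measures through the origin, we may assume that $|\rho_+|\ge|\rho_-|$. Let $b$ be the largest point in the support of $\rho_+$. We denote by $G_+'$ and $Y'$ the functions obtained after removing the atom at $b$, and set
\[
 L(\sigma):=-\int P_\sigma(s)\,d\rho_+(s).
\]
We claim that
\begin{equation}\label{eqthree}
 Y\ge L\ \text{ on }\Sym,\qquad
 L\ge Y'\ \text{ on }\{p=b\},\qquad
 Y\ge Y'\ \text{ on }\{p\le b\}.
\end{equation}

For the first inequality, note that $P_\sigma$ is nonnegative and increasing on $[\lambda_+,\infty)$. If $\lambda_+\ge\alpha$, this gives $Y\ge G_+\ge L$. If $\lambda_+<\alpha$, then $P_\sigma\le P_\sigma(\alpha)$ on $[\lambda_-,\alpha]$ and $P_\sigma(\alpha)\ge0$, so that
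\[
 Y=G_-\ge-|\rho_-|P_\sigma(\alpha)\ge-|\rho_+|P_\sigma(\alpha)\ge L .
\]

If $p\le b$, then $\lambda_-\le b$, and the atom at $b$ gives a nonnegative contribution to $G_+$. Hence $G_+\ge G_+'$, and the third inequality follows.

If $p=b$, then $\lambda_+\ge b$ and $L=G_+\ge G_+'$. It remains to check that $L\ge G_-$ if also $\lambda_-\le\alpha$, that is, if $r\ge b-\alpha$. In this case
\begin{align*}
 L=\int\bigl(r^2-(b-s)^2\bigr)\,d\rho_+
 &\ge|\rho_+|\bigl(r^2-(b-\alpha)^2\bigr)\\
 &\ge\int\max\{r^2-(b-s)^2,0\}\,d\rho_-=G_- .
\end{align*}
This proves \eqref{eqthree}.

Let now $\tilde\sigma$ be as in Lemma \ref{lemmabal}, and $\omega:=\{x\in T:p(\tilde\sigma)=b\}$. Since $L$ is a linear combination of $1$, $p$ and $\delta$, the functions $L(\sigma)$ and $L(\tilde\sigma)$ have the same integral over $T$. They agree outside $\omega$, so they also have the same integral over $\omega$. By \eqref{eqthree},
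\begin{align*}
 \int_TY(\sigma)\,dx&\ge\int_{T\setminus\omega}Y(\tilde\sigma)\,dx+\int_\omega L(\sigma)\,dx\\
 &=\int_{T\setminus\omega}Y(\tilde\sigma)\,dx+\int_\omega L(\tilde\sigma)\,dx
 \ge\int_TY'(\tilde\sigma)\,dx .
\end{align*}
The last integral is nonnegative by the inductive hypothesis.

For the second assertion we may again assume $|\rho_+|\ge|\rho_-|$. The function $L$ is \sdqc, so that $QY\ge L>-\infty$. Hence $QY$ is \sdqc, and $\int Y\,d\nu\ge\int QY\,d\nu\ge QY(\bar\nu)\ge0$.
\end{proof}

\subsection{Jensen's inequality}

We now collect the mass of $\nu$ in order of decreasing $\lambda_+$ from above and of increasing $\lambda_-$ from below, in such a way that each step takes place in one half-space $H_s$. The two processes compete for the same mass. Lemma \ref{lemmaY} is the dual form of the statement that there is enough for both.

\begin{lemma}\label{lemmamerge}
Let $\nu$ be a stress measure, $\eta>0$ and $Z(\sigma):=(\sigma,\delta(\sigma)-\eta)$. Let $C\subseteq\Sym\times\R$ be a convex set which contains $Z(\supp\nu)$, and let $F:C\cap\calD\to\R$ be Borel, bounded on bounded sets and locally convex. Then
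\[
 F\Bigl(\int Z\,d\nu\Bigr)\le\int F(Z)\,d\nu .
\]
\end{lemma}
\begin{proof}
Let $\alpha:=p(\bar\nu)$, and choose $R$ with $|\lambda_\pm-\alpha|<R$ on $\supp\nu$. We fix an integer $N\ge4R^2/\eta$ and set $s_j:=\alpha+jR/N$ for $|j|\le N$. Since $|P_\sigma'|\le4R$ on $[s_{-N},s_N]$, we have
\begin{equation}\label{eqshift}
 P_{Z(\sigma)}(s')=P_\sigma(s')-\eta\le P_\sigma(s)
\end{equation}
for $\sigma\in\supp\nu$ and $s,s'\in[s_{-N},s_N]$ with $|s-s'|\le R/N$.

Let $\Theta$ be the set of $\theta\in L^\infty(\nu;[0,1])$ which equal $1$ on $\{\lambda_->\alpha\}$ and $0$ on $\{\lambda_+<\alpha\}$. We claim that there is $\theta\in\Theta$ such that, for $j=1,\dots,N$,
\begin{equation}\label{eqtheta}
 \int_{\{\lambda_+\ge s_j\}}\theta P_\sigma(s_j)\,d\nu\le0,\qquad
 \int_{\{\lambda_-\le s_{-j}\}}(1-\theta)P_\sigma(s_{-j})\,d\nu\le0 .
\end{equation}
As $\theta$ ranges over $\Theta$, these $2N$ integrals form a compact convex subset of $\R^{2N}$. If it does not meet $(-\infty,0]^{2N}$, the two sets are strictly separated by a vector with nonnegative entries. We read its entries as the weights of measures $\rho_+$ on $\{s_1,\dots,s_N\}$ and $\rho_-$ on $\{s_{-1},\dots,s_{-N}\}$, and obtain
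\[
 \int\bigl(\theta G_++(1-\theta)G_-\bigr)\,d\nu<0\qquad\text{for all }\theta\in\Theta .
\]
By \eqref{eqY}, the integrand equals $Y$ for a suitable $\theta\in\Theta$. This contradicts Lemma \ref{lemmaY} and proves the claim.

For $0\le j\le N$, let $\nu_j$ be the restriction of $\theta\nu$ to $\{\lambda_+\ge s_j\}$. Then $\nu_0=\theta\nu$ and $\nu_N=0$. We denote by $m_j$ the mass of $\nu_j$ and by $z_j\in C$ the mean of $Z$ with respect to $\nu_j$; terms of zero mass are to be omitted. Fix $j<N$. By \eqref{eqshift} and \eqref{eqtheta}, $z_{j+1}\in H_{s_j}$. The measure $\nu_j-\nu_{j+1}$ is concentrated on $\{s_j\le\lambda_+<s_{j+1}\}$, where \eqref{eqshift} gives $P_{Z(\sigma)}(s_j)\le P_\sigma(\lambda_+)=0$. Therefore $z_j\in H_{s_j}$. Since $F$ is convex on the convex set $C\cap H_{s_j}$,
\[
 m_jF(z_j)\le m_{j+1}F(z_{j+1})+\int F(Z)\,d(\nu_j-\nu_{j+1}) .
\]
Summing over $j$, we find $m_0F(z_0)\le\int\theta F(Z)\,d\nu$, with $z_0\in H_\alpha$.

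The same argument, with $\lambda_-$ and the levels $s_{-j}$, shows that the mean $z_0'$ of $Z$ with respect to $(1-\theta)\nu$ lies in $H_\alpha$, and that $(1-m_0)F(z_0')\le\int(1-\theta)F(Z)\,d\nu$. Convexity of $F$ on $C\cap H_\alpha$ concludes the proof.
\end{proof}

\section{Relaxation by laminates in the plane}\label{secplane}

\subsection{General setting and main results}

In this section $n=2$. We write $\Phi(\sigma):=(p(\sigma),\det\sigma)$ and $\calP:=\{(p,d):d\le p^2\}$. For $y\in\calP$ we define $P_y$ and $\lambda_\pm(y)$ as before, and set $I(y):=[\lambda_-(y),\lambda_+(y)]$. If $y=\Phi(\sigma)$, then $\lambda_\pm$ are the principal stresses and $I(y)$ is the diameter of Mohr's circle. A function $g$ on $\Sym$ is isotropic if $g=\hat g\circ\Phi$ for some $\hat g$ on $\calP$.

\begin{lemma}\label{lemmalines}
Let $y=\Phi(\sigma)$. The lines through $y$ contained in $\calP$ are those with direction $(1,2m)$, $m\in I(y)$. They are exactly the images of the lines $t\mapsto\sigma+2t\,e\otimes e$, $|e|=1$, and along them $\lambda_\pm$ are nondecreasing in $t$. Every other line through $y$ is transversal to $\partial\calP$, and along a segment of it that lies in $\calP$ the intervals $I$ are strictly nested.
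\end{lemma}
\begin{proof}
On the line $y+t(1,2m)$ the minimum of $p^2-d$ is $-P_y(m)$, and no vertical line lies in $\calP$. This gives the first assertion. The second follows from $\Phi(\sigma+2t\,e\otimes e)=y+t(1,2e^\perp\cdot\sigma e^\perp)$ and the monotonicity of eigenvalues.

Tangents to $\partial\calP$ lie in $\calP$, so all other lines are transversal. If $v$ is the direction of such a line, then $P_{y+tv}=P_y+t\ell$, with $\ell$ an affine function that has no zero in $I(y)$. Hence both roots move strictly outwards for one sign of $t$ and strictly inwards for the other.
\end{proof}

In particular, an isotropic $g$ is $\Lambda$-convex if and only if $\hat g$ is convex on the full lines contained in $\calP$. The remaining segments motivate the next definition.

\begin{definition}
An isotropic $W:\Sym\to\R\cup\{\infty\}$ is \emph{convex along nested circles} if
\[
 \hat W(ty_1+(1-t)y_2)\le t\hat W(y_1)+(1-t)\hat W(y_2)
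\]
whenever $t\in(0,1)$ and $I(y_1)$ is contained in the interior of $I(y_2)$.
\end{definition}

No condition is imposed in the directions in which one can laminate. Examples are the functions $\phi(p,\det\sigma)-cr$, with $\phi$ convex and $c\ge0$. Further examples are \emph{all} isotropic functions which are finite only on a yield surface
\[
 \Gamma_\kappa:=\{\sigma:r(\sigma)=\kappa(p(\sigma))\},\qquad \kappa:\R\to[0,\infty)\text{ $1$-Lipschitz}.
\]
Indeed, $p\pm\kappa(p)$ are nondecreasing, so that no two circles on $\Gamma_\kappa$ are strictly nested. The condition $|\kappa'|<1$ is the one under which the equilibrium equations on $\Gamma_\kappa$ are hyperbolic.

\begin{theorem}\label{theorelax}
Let $W:\Sym\to\R\cup\{\infty\}$ be lower semicontinuous, isotropic and convex along nested circles. Let $g:\Sym\to\R$ be $\Lambda$-convex with $g\le W$. Then $g(\bar\nu)\le\int W\,d\nu$ for every stress measure $\nu$. In particular, if $W$ is finite, continuous and nonnegative, then $QW$ is the largest $\Lambda$-convex function below $W$.
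\end{theorem}

\begin{theorem}\label{theoyield}
For every stress measure $\nu$ supported on $\Gamma_\kappa$ there is a laminate with the same barycenter and the same joint distribution of the principal stresses.
\end{theorem}

Both theorems are proved in Section \ref{secproofs}.

\subsection{Locally convex minorants}

\begin{lemma}\label{lemmasandwich}
Let $B\subset\R^2$ be a closed disc and $V\in C^0(B\cap\calP)$. Let $g\in C^\infty(\Sym)$ be isotropic, with positive second derivative in all rank-one directions. Assume that
\begin{equation}\label{eqchord}
 \hat g(ty_1+(1-t)y_2)\le tV(y_1)+(1-t)V(y_2)
\end{equation}
for all $t\in[0,1]$ and all $y_1,y_2\in B\cap\calP$ with $I(y_1)\subseteq I(y_2)$. Then there is a lower semicontinuous, locally convex $\phi$ on $B\cap\calP$ with $\hat g\le\phi\le V$.
\end{lemma}
\begin{proof}
Let $\phi$ be the supremum of all lower semicontinuous, locally convex minorants of $V$. It is bounded and is itself such a minorant. Since $B$ is strictly convex, steep affine minorants show that $\phi=V$ on $\partial B\cap\calP$. All neighborhoods below are relative to $\calP$.

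We first prove a criterion for contact. Let $z\in\calP$ be interior to $B$, and let $\ell$ be affine with $\ell(z)=\phi(z)$ and $\ell\le\phi$ near $z$. Assume that, near $z$, the set $\{\phi=\ell\}$ lies in a cone $\{w:e\cdot(w-z)\le-c|w-z|\}$ with $c>0$. We claim that
\begin{equation}\label{eqcontact}
 \phi(z)=V(z).
\end{equation}
If not, we choose $\varrho>0$ so small that the assumptions hold, and $\ell<V$, in the closed disc of radius $\varrho$ around $z$. Let
\[
 \ell_\eps(w):=\ell(w)+\eps\bigl(e\cdot(w-z)+c\varrho/2\bigr).
\]
On the compact part of the circle $|w-z|=\varrho$ where the bracket is nonnegative, $\phi-\ell$ has a positive minimum. Hence, for small $\eps>0$, we have $\ell_\eps<\phi$ on the circle and $\ell_\eps\le V$ in the disc. Replacing $\phi$ by $\max\{\phi,\ell_\eps\}$ in the disc gives an admissible minorant which exceeds $\phi$ at $z$. This is impossible, and \eqref{eqcontact} holds.

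Assume now that $\hat g-\phi$ has a positive maximum $M$, attained at $y$. By \eqref{eqchord} we have $\hat g\le V$, so that $\phi(y)<V(y)$. In particular, $y$ is interior to $B$.

Suppose first that $y=(p_0,p_0^2)\in\partial\calP$, and write $u:=p-p_0$. By isotropy,
\[
 g=g_0+g_1u+a\,u^2+b\,r^2+o(u^2+r^2),
\]
and $a+b>0$ because $r=|u|$ on the rank-one lines through $p_0\Id$. The function $r^2-u^2$ is affine in $(p,d)$. Hence so is
\[
 \ell:=g_0-M+g_1u+\tfrac{b-a}2\,(r^2-u^2),
\]
and $\phi-\ell\ge\hat g-M-\ell=\frac{a+b}2(u^2+r^2)+o(u^2+r^2)$, with $\phi(y)=\ell(y)$. Then \eqref{eqcontact} gives $\phi(y)=V(y)$, a contradiction.

Suppose next that $y$ is interior to $\calP$. Let $\ell$ be the affine function tangent to $\hat g-M$ at $y$. Since $\phi\ge\hat g-M$ with equality at $y$, we have $\phi\ge\ell$ on every segment in $B\cap\calP$ that starts at $y$. Let $S$ be the union of those segments on which $\phi=\ell$. Near $y$ the set $S$ is convex and coincides with $\{\phi=\ell\}$.

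By Lemma \ref{lemmalines} and the strict convexity of $g$, the set $S$ does not leave $y$ in any of the directions $\pm(1,2m)$, $m\in I(y)$. Thus $S\setminus\{y\}$ lies in the union of two opposite open cones of opening less than $\pi$. If it misses one of them, then \eqref{eqcontact} again gives a contradiction. If it meets both, convexity forces $S$ to be a segment $[y_1,y_2]$ with $y$ in its interior. This segment is closed by lower semicontinuity. By Lemma \ref{lemmalines} it is transversal to $\partial\calP$, and we may label its endpoints so that $I(y_1)\subseteq I(y_2)$.

By transversality, each point of $B\cap\calP$ close to $y_i$ is joined to $y$ by a segment in $B\cap\calP$. Therefore, near $y_i$, we have $\phi\ge\ell$ with equality only on $S$. Either $y_i\in\partial B$ or \eqref{eqcontact} applies, and in both cases $\phi(y_i)=V(y_i)$. Writing $y=ty_1+(1-t)y_2$, we obtain from \eqref{eqchord} that $\hat g(y)\le\ell(y)=\phi(y)$. This contradicts $M>0$.
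\end{proof}

\subsection{Proof of the main results}\label{secproofs}

\begin{proof}[Proof of Theorem \ref{theorelax}]
Replacing $g$ by its maximum over each rotation orbit, we may assume that $g$ is isotropic. Let $B$ be a closed disc with $\Phi(\supp\nu)$ in its interior, and let $V_k\in C^0(B\cap\calP)$ increase to $\hat W$. Fix $\eps>0$. We mollify $g$ with a radial kernel, add a small multiple of $|\sigma|^2$ and subtract a constant. This gives $g_\eps$ as in Lemma \ref{lemmasandwich} with $g-2\eps\le g_\eps\le g-\eps$ on the compact set $\Phi^{-1}(B)$.

If $I(y_1)\subseteq I(y_2)$ and $0<t<1$, then
\[
 \hat g(ty_1+(1-t)y_2)\le t\hat W(y_1)+(1-t)\hat W(y_2).
\]
For strictly nested intervals this follows from the assumption on $W$. If the intervals share an endpoint $s$, then $y_1$ and $y_2$ lie on the line $\{y:P_y(s)=0\}\subset\calP$, on which $\hat g$ is convex. The triples $(y_1,y_2,t)$ in \eqref{eqchord} form a compact set. Hence \eqref{eqchord} holds for $g_\eps$ and $V_k$ if $k$ is large enough.

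Let $\phi$ be given by Lemma \ref{lemmasandwich}. We apply Lemma \ref{lemmamerge} with small $\eta$ to $F(\xi,d):=\phi(p(\xi),d)$ on $C:=\{(\xi,d):(p(\xi),d)\in B\}$. Recalling \eqref{eqtartar}, we obtain
\[
 \hat g_\eps\bigl(p(\bar\nu),\det\bar\nu-\eta\bigr)\le\int V_k\bigl(p(\sigma),\det\sigma-\eta\bigr)\,d\nu .
\]
Letting $\eta\to0$ gives $g(\bar\nu)-2\eps\le\int W\,d\nu$, and $\eps$ was arbitrary.

For the last assertion, the inequality just proved shows that $QW$ dominates every $\Lambda$-convex minorant of $W$. Moreover, $QW$ is itself such a minorant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoyield}]
Let $\mathcal M$ be the set of probability measures on $\Sym$ which have the same image under $\Phi$ as $\nu$. It is convex and weakly compact. Let $g$ be $\Lambda$-convex, and let $g^*$ be its maximum over rotation orbits. The function which equals $g^*$ on $\Gamma_\kappa$ and $\infty$ elsewhere is admissible in Theorem \ref{theorelax}. Selecting a maximizing rotation measurably, we obtain
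\[
 \max_{\nu'\in\mathcal M}\int g\,d\nu'=\int g^*\,d\nu\ge g^*(\bar\nu)\ge g(\bar\nu).
\]
The $\Lambda$-convex functions form a convex cone. By the minimax theorem, there is one $\nu'\in\mathcal M$ with $\int g\,d\nu'\ge g(\bar\nu)$ for all of them. Affine functions show that $\nu'$ has barycenter $\bar\nu$. Hence $\nu'$ is a laminate.
\end{proof}

\section{Explicit characterization of the pressure distribution}\label{secpressure}

\subsection{General setting and main result}

We return to $n\ge2$ and consider the elastic domain
\[
 K:=\{\sigma\in\Sym:r(\sigma)\le\kappa(p(\sigma))\},
\]
where $\kappa:\R\to[0,\infty)$ is $1$-Lipschitz. The set $K$ need not be convex. For $n=3$, the bound on the slope reads $|dq/dp|\le\sqrt3/2$.

Let $\mu$ be a compactly supported probability measure on $\R$, and let $\pi:(0,1)\to\R$ be a nondecreasing function with distribution $\mu$. We denote by $\pi_J$ its mean over an interval $J$. The relevant condition is
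\begin{equation}\label{eqBMO}
 \fint_J|\pi-\pi_J|^2\,dt\le\fint_J\kappa(\pi)^2\,dt
 \qquad\text{for all $J=(0,t)$ and $J=(t,1)$.}
\end{equation}
For constant $\kappa$ this is a bound of BMO type.

\begin{theorem}\label{theopressure}
Let $n\ge2$. If $\mu$ is the distribution of $p$ under a stress measure supported in $K$, then \eqref{eqBMO} holds. If $n=2$, then conversely every $\mu$ which obeys \eqref{eqBMO} is the distribution of $p$ under a laminate supported on $\Gamma_\kappa\subseteq K$.
\end{theorem}
\begin{proof}
The two assertions are Lemma \ref{lemmaouter} and Lemma \ref{lemmainner} below.
\end{proof}

In both lemmas we use the curve
\[
 y(t):=\bigl(\pi(t),\pi(t)^2-\kappa(\pi(t))^2\bigr)\in\calP
\]
and its means $y_J$. The roots $\lambda_\pm(y(t))=\pi(t)\pm\kappa(\pi(t))$ are nondecreasing in $t$. The inequality in \eqref{eqBMO} says that $y_J\in\calP$ or, equivalently, that $\int_JP_{y(t)}(s)\,dt\le0$ for some $s$.

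\subsection{Outer bound}

\begin{lemma}\label{lemmaouter}
Let $\nu$ be a stress measure supported in $K$, and let $\mu$ be the distribution of $p$ under $\nu$. Then \eqref{eqBMO} holds.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $J=(t_0,1)$. Let $\alpha:=p(\bar\nu)$. By \eqref{eqtartar} we have $\int P_\sigma(\alpha)\,d\nu\le0$. Increasing $r$ to $\kappa(p)$ decreases the integrand, so that
\begin{equation}\label{eqtotal}
 \int_0^1P_{y(t)}(\alpha)\,dt\le0 .
\end{equation}
This settles the case $t_0=0$. Otherwise, let $s:=\lambda_+(y(t_0))$. If $s\le\alpha$, then $P_{y(t)}(\alpha)\ge0$ for $t<t_0$, and \eqref{eqtotal} gives $\int_JP_{y(t)}(\alpha)\,dt\le0$.

If $s>\alpha$, we use Lemma \ref{lemmaY} with $\rho_-=0$ and $\rho_+$ the unit mass at $s$. In the notation of Remark \ref{remFs}, it gives $\int F_s(\sigma,\delta(\sigma))\,d\nu\ge0$. Since $F_s$ is nonincreasing in $d$, we may again increase $r$ to $\kappa(p)$. Therefore the integral of $P_{y(t)}(s)$ over $\{t:\lambda_+(y(t))\ge s\}$ is nonpositive. This set contains $J$, and the integrand vanishes on the rest of it.
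\end{proof}

\subsection{Inner bound}

We write $y\preceq y'$ if $\lambda_-(y)\le\lambda_-(y')$ and $\lambda_+(y)\le\lambda_+(y')$. Assume that $y\preceq y'$, $y\ne y'$ and that $I(y)$ meets $I(y')$. Then $y'-y$ is a positive multiple of some $(1,2m)$, and $P_{y'}-P_y$ is a positive multiple of $m-s$. Evaluating at $\lambda_-(y')$ and at $\lambda_+(y)$ gives $\lambda_-(y')\le m\le\lambda_+(y)$, so that $m\in I(y)$. By Lemma \ref{lemmalines}, the line through $y$ and $y'$ lies in $\calP$, and every point $y''$ between them obeys $y\preceq y''\preceq y'$.

We call \emph{merging} the replacement of two such atoms, or of parts of them, by one atom at their weighted mean. Suppose that a finitely supported probability measure on $\calP$ can be reduced to one atom by finitely many mergings. Reversing the steps with Lemma \ref{lemmalines} shows that it is the image under $\Phi$ of a laminate.

\begin{lemma}\label{lemmainner}
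Let $n=2$ and assume \eqref{eqBMO}. Then $\mu$ is the distribution of $p$ under a laminate supported on $\Gamma_\kappa$.
\end{lemma}
\begin{proof}
We first assume that $\pi$ takes finitely many values, and reduce the distribution of $y$ to one atom. The means $y_{(t,1)}$ and $y_{(0,t)}$ lie in $\calP$ and extend continuously to $t\in[0,1]$. We fix $\alpha\in I(y_{(0,1)})$ and define
\[
 t_+:=\max\{t:\lambda_-(y_{(t,1)})\le\alpha\},\qquad
 t_-:=\min\{t:\lambda_+(y_{(0,t)})\ge\alpha\}.
\]
Then $t_-\le t_+$. Indeed, for $t_+<t<t_-$ the polynomials of $y_{(0,t)}$ and $y_{(t,1)}$ would both be positive at $\alpha$, and so would that of $y_{(0,1)}$.

We merge the atoms in $(t_+,1)$ one after the other, starting from the top. Suppose that $(t,1)$ has been merged, with $t>t_+$, and let $y'$ be the value of $y$ just to the left of $t$. By induction, $y'\preceq y_{(t,1)}$. If $I(y')$ and $I(y_{(t,1)})$ were disjoint, there would be $s>\alpha$ with
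\[
 \lambda_+(y')<s<\lambda_-(y_{(t,1)}).
\]
Then $P_{y(t')}(s)>0$ for all $t'<t$, and $s$ would not be a root of $P_{y_{(t',1)}}$ for any $t'\le t$. By continuity $\lambda_-(y_{(0,1)})>s>\alpha$, which is false. Hence the next merging is possible. In the same way we merge the atoms in $(0,t_-)$, starting from the bottom.

The atoms which remain are totally ordered by $\preceq$. By the choice of $t_\pm$, the largest has $\lambda_-\le\alpha$ and the smallest has $\lambda_+\ge\alpha$. Thus all their intervals contain $\alpha$. Merging the two largest preserves these properties, so that we can continue until one atom is left.

In the general case we choose nondecreasing step functions $\pi_\eps$ with $|\pi_\eps-\pi|\le\eps$. This changes both sides of \eqref{eqBMO} by at most $c\eps$, uniformly in $J$. Hence $\pi_\eps$ obeys \eqref{eqBMO} with $\kappa+\sqrt{2c\eps}$ in place of $\kappa$. The resulting laminates have uniformly bounded supports, and any weak limit point as $\eps\to0$ has the required properties.
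\end{proof}

\subsection{Examples}

We close with two classical elastic domains, for which Theorem \ref{theomain} gives optimal bounds in every dimension.

\begin{theorem}\label{theosharp}
Let $n\ge2$, let $\nu$ be a stress measure and $\bar p:=p(\bar\nu)$.
\begin{enumerate}
\item[(i)] If $\nu$ is supported in the von Mises domain $\{r\le k\}$ and $0<\beta<1/k$, then
\[
 \int e^{\beta(p-\bar p)}\,d\nu\le\frac{e^{-\beta k}}{1-\beta k}.
\]
\item[(ii)] If $\nu$ is supported in the Drucker--Prager cone $\{r\le ap\}$, with $0<a<1$, and $2<m<1+1/a$, then
\[
 \int p^m\,d\nu\le\frac{\bar p^{\,m}}{(1+a)^{m-1}\,\bigl(1-(m-1)a\bigr)} .
\]
\end{enumerate}
Both constants are optimal, already among laminates with hydrostatic barycenter. No such bounds hold for $\beta=1/k$ or $m=1+1/a$.
\end{theorem}

The constant in (i) is that of the sharp integral John--Nirenberg inequality \cite{SV}. For $n=2$, the exponent in (ii) is Astala's exponent \cite{Astala} for the distortion $(1+a)/(1-a)$.

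\begin{proof}
We integrate the functions $F_s$ of Remark \ref{remFs} against $e^{\beta s}\,ds$ on $\R$, and against $s^{m-3}\,ds$ on $(0,\infty)$. Up to positive factors, this gives
\[
 f_1=(\beta r-1)\,e^{\beta(p+r)},\qquad
 f_2=\bigl((m-1)r-p\bigr)\max\{p+r,0\}^{m-1}.
\]
By Theorem \ref{theomain} both are \sdqc. The function $(1-\beta r)e^{\beta r}$ is decreasing for $r\ge0$, so that
\[
 (1-\beta k)e^{\beta k}\int e^{\beta p}\,d\nu\le-\int f_1\,d\nu\le-f_1(\bar\nu)\le e^{\beta\bar p}.
\]
This proves (i). For (ii) we argue in the same way with $f_2$, using that $(1-(m-1)t)(1+t)^{m-1}$ is decreasing in $t=r/p\ge0$.

For optimality we use staircase laminates, in the spirit of \cite{CFMM}. The singular matrices $B_i:=\frac n{n-1}(\Id-e_i\otimes e_i)$, with indices taken modulo $n$, obey $p(B_i)=r(B_i)=1$ and $B_1+\dots+B_n=n\Id$. Given $\bar p>0$ and a small $\eps>0$, we set
\[
 \xi_0:=\bar p\Id,\qquad \xi_{j+1}:=\xi_j+\eps B_j .
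\]
Then $s_j:=p(\xi_j)=\bar p+j\eps$ and $r(\xi_j)\le n\eps$. Let $t_j:=k-n\eps$ in case (i), and $t_j:=(as_j-n\eps)/(1+a)$ in case (ii). Both $\xi_j$ and $\xi_j-t_jB_j$ lie in the elastic domain. We split $\xi_j$ into $\xi_{j+1}$ and $\xi_j-t_jB_j$, with weights $t_j/(t_j+\eps)$ and $\eps/(t_j+\eps)$, and stop when $s_j$ exceeds a given level.

We let first $\eps\to0$ and then the level tend to infinity. The distribution of $p$ converges weakly to that of $s-t(s)$. Here $t(s)=k$ or $t(s)=as/(1+a)$, respectively, and $s$ is a random variable which exceeds $u\ge\bar p$ with probability
\[
 \exp\Bigl(-\int_{\bar p}^u\frac{dv}{t(v)}\Bigr).
\]
In case (i), $s-\bar p$ is exponential with mean $k$. In case (ii), the probability is $(u/\bar p)^{-1-1/a}$. The corresponding moments of $s-t(s)$ equal the right-hand sides in (i) and (ii), and they are infinite for $\beta=1/k$ and $m=1+1/a$. Since the integrals are lower semicontinuous under weak convergence, the proof is complete.
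\end{proof}

\end{document}
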